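\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\length}{length}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\S{\mathbb{S}}
\def\G{\mathcal{G}}
\def\eps{\varepsilon}

\title[Curvature rigidity for Thurston maps]
{A length--area proof of curvature rigidity for Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yin proved that the tile graph of an expanding Thurston map $f$ has asymptotic upper curvature at least $-\frac14\log^2(\deg f)$, and that among maps without periodic critical points this curvature bound is attained exactly by the conjugates of Latt\`es maps. We give a short proof based on the uniformization theorem, the length--area method, and the Pythagorean theorem in $L^2$. It uses no analysis on metric spaces and no ergodic theory, and it shows that the hypothesis on critical points can be omitted.
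\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\noindent
Let $f\colon\S^2\to\S^2$ be a branched covering of degree at least $2$. Its \emph{postcritical set} $\post(f)$ is the union of the forward orbits of its critical values, and $f$ is a \emph{Thurston map} if this set is finite. Choose a Jordan curve $\mathcal C\supset\post(f)$. For $n\ge0$, the \emph{$n$-tiles} are the closures of the components of $\S^2\setminus f^{-n}(\mathcal C)$, and $f$ is \emph{expanding} if their diameters tend to $0$ uniformly as $n\to\infty$. The basic examples are the \emph{Latt\`es maps}, the rational maps of degree at least $2$ that are holomorphic quotients of affine endomorphisms of complex tori.

Regard $\S^2$ itself as a tile of level $-1$. The \emph{tile graph} $\G=\G(f,\mathcal C)$ of \cite{Yin} has one vertex for each tile of each level. Two vertices are adjacent if the tiles meet and their levels differ by at most $1$. We give $\G$ its path metric $\eta$.

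The \emph{Gromov product} in a metric space $(M,\eta)$ with base point $o$ is $(x,y)=\frac12[\eta(x,o)+\eta(y,o)-\eta(x,y)]$. Following Bonk and Foertsch \cite{BF}, $M$ is an \emph{AC$_u(\kappa)$-space}, where $\kappa\in[-\infty,0)$, if there is a constant $c$ such that
\begin{equation}\label{AC}
(x_0,x_N)\ge\min_{1\le i\le N}(x_{i-1},x_i)-\frac{\log N}{\sqrt{-\kappa}}-c
\end{equation}
for all $N\ge1$ and $x_0,\dots,x_N\in M$. The infimum of these $\kappa$ is the \emph{asymptotic upper curvature} $K_u(M)$. Yin defines $K_u(f)$ as $K_u(\G(f,\mathcal C))$ for any choice of $\mathcal C$. We prove the following theorem.

\begin{thm}\label{main}
Let $f$ be an expanding Thurston map, and let $\mathcal C$ be any Jordan curve containing $\post(f)$. Then
\[K_u(\G(f,\mathcal C))\ge-\frac14\log^2(\deg f).\]
Moreover, $\G(f,\mathcal C)$ is an AC$_u(\kappa)$-space with $\kappa=-\frac14\log^2(\deg f)$ if and only if $f$ is topologically conjugate to a Latt\`es map.
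\end{thm}

This is the main theorem of \cite{Yin}, where the second assertion carries the extra hypothesis that $f$ has no periodic critical points. Since $\log(\deg f)$ is the topological entropy of $f$, Yin placed the theorem in the Sullivan dictionary opposite Hamenst\"adt's entropy rigidity theorem \cite{Ham}.

The proof in \cite{Yin} is a reduction to the combinatorial characterization of Latt\`es maps in \cite{YinL}; see also \cite[Chapter~20]{BM}, where the same hypothesis on critical points is made. In \cite{YinL} one first constructs a visual metric with expansion factor $(\deg f)^{1/2}$ and shows that it is Ahlfors $2$-regular. The Bonk--Kleiner theorem \cite{BK} makes this metric sphere a quasisphere, from which one deduces that $f$ is conjugate to a rational map. Finally, an absolute continuity theorem of Heinonen and Koskela \cite{HK} and a theorem of Meyer \cite{Me}, related to that of Zdunik \cite{Zd}, identify the rational map as a Latt\`es map.

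We use none of these results. The curvature condition enters only through one consequence: $f^n$ stretches every path of definite size by a definite exponential factor. If we pull back the complex structure of the sphere by $f^n$, a comparison of length and area shows that this factor is at most $(\deg f)^{n/2}$. This gives the inequality. In the extremal case we push the spherical metric forward repeatedly, as an element of $L^2$. Its norm decreases but stays away from $0$, so at some step almost nothing is lost. In the limit we find a continuous conformal metric that is a pull-back, and its cone angles force the orbifold of $f$ to be Euclidean. The rest is affine geometry in the plane.

Several ingredients come from earlier work. The comparison of Gromov products with diameters is from \cite{Yin}, which follows \cite{BP}, and the passage from such a comparison to \eqref{AC} is from \cite{BF}; we reprove what we need. Pulling back complex structures is Thurston's iteration. Our use of push-forwards parallels the argument of Douady and Hubbard \cite{DH}, in which a quadratic differential that loses no mass forces a Euclidean orbifold. Working with square roots of area forms is familiar from Kakutani's theorem \cite{Ka}. The length--area estimates are classical, and their use together with tile counts is in the spirit of Cannon \cite{Ca}. The conjugacy to an affine map is a standard construction going back to Shub \cite{Sh}; for Thurston maps compare \cite[Section~6.2]{HP} and \cite{BM2}.

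\section{Expanding Thurston Maps and Orbifolds}\label{background}
\noindent
This section lists the background that we take from the literature. From now on $f$ is an expanding Thurston map, $d=\deg f$, and $P=\post(f)$. We write $\ell(X)$ for the level of a tile $X$ and $\deg(f,x)$ for the local degree. All metrics on $\S^2$ are assumed to induce its topology, so any two are uniformly equivalent.

The following facts are in \cite[Chapters 2, 5, 6 and 8]{BM}. They hold whether or not $f$ has periodic critical points.
\begin{itemize}
\item[(T1)] We have $\#P\ge3$ and $f(P)\subset P$. Each iterate of $f$ is an expanding Thurston map with postcritical set $P$. For $n\ge0$ the $n$-tiles cover $\S^2$, and $f^n$ maps each of them homeomorphically onto a $0$-tile.
\item[(T2)] There are a metric on $\S^2$ and constants $\Lambda>1$ and $C$ such that $\diam X\le C\Lambda^{-\ell(X)}$ for every tile $X$. (Any visual metric will do.)
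\item[(T3)] For each metric on $\S^2$ there is $\delta\in(0,1]$ such that, if $n\ge 0$, $K$ is connected and $\diam f^n(K)\le\delta$, then any two $n$-tiles that meet $K$ meet each other. (For small $\delta$ the set $f^n(K)$ lies in a $0$-flower. Then $K$ lies in an $n$-flower, and every $n$-tile meeting that flower contains its center.)
\end{itemize}

By a \emph{crystallographic group} we mean a discrete cocompact group $G$ of orientation-preserving isometries of $\C$. Its linear parts form a finite group. A \emph{quotient map} for $G$ is a branched covering $\Theta\colon\C\to\S^2$ whose fibers are the orbits of $G$. Its deck group is then $G$. We need three classical facts.
\begin{itemize}
\item[(O1)] Let $\alpha\colon\S^2\to\N$ equal $1$ off a finite set, and let $\sum_p(1-1/\alpha(p))=2$. Then some crystallographic group has a quotient map $\Theta$ with $\deg(\Theta,z)=\alpha(\Theta(z))$ for all $z$. Every branched covering $\C\to\S^2$ that satisfies this identity in place of $\Theta$ is of the form $\Theta\circ F$, where $F$ is an orientation-preserving homeomorphism of $\C$. This is the existence and uniqueness of the universal cover of a Euclidean orbifold; see \cite[Chapter 3 and Appendix A]{BM}.
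\item[(O2)] Every isomorphism between crystallographic groups is conjugation by a real affine map \cite{Bi}.
\item[(O3)] A map $g$ of $\widehat\C$ is a Latt\`es map if and only if $g\circ\Theta=\Theta\circ A$, where $\Theta$ is a holomorphic quotient map for a crystallographic group and $A(z)=az+b$ with $|a|>1$. In this case $|a|^2=\deg g$. See \cite[Section 3]{Mi} or \cite[Theorem 3.1]{BM}.
\end{itemize}

A quotient map $\Theta$ is uniformly continuous, and for each $\eps>0$ there is $\eps'>0$ such that every path $\gamma$ in $\C$ satisfies
\begin{equation}\label{light}
\diam\gamma\ge\eps\quad\Longrightarrow\quad\diam(\Theta\circ\gamma)\ge\eps'.
\end{equation}
Otherwise we could shorten a sequence of counterexamples to diameter $\eps$ and move them by $G$ into a fixed compact set. A Hausdorff limit would be a nondegenerate continuum inside one orbit.

\section{Tile Graphs}
\noindent
In this section we turn the curvature condition into a statement about paths, and we verify the condition for Latt\`es maps.

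Moving the base point, or allowing interior points of edges, changes Gromov products by a bounded amount. So we consider only vertices, with base point $\S^2$. The tiles containing a given point provide a path through all levels. Hence $\eta(X,\S^2)=\ell(X)+1$ and
\[(X,Y)=\tfrac12[\ell(X)+\ell(Y)-\eta(X,Y)]+1.\]
For $\lambda>1$, exponentiating \eqref{AC} shows that $\G$ is an AC$_u(-\log^2\lambda)$-space if and only if there is $C$ such that all tiles $X_0,\dots,X_N$ satisfy
\begin{equation}\label{ACm}
\lambda^{-(X_0,X_N)}\le CN\max_{1\le i\le N}\lambda^{-(X_{i-1},X_i)}.
\end{equation}

\begin{lem}\label{diam}
For a metric and a number $\Lambda$ as in \textup{(T2)}, there is $C'$ such that all tiles $X,Y$ satisfy
\[\Delta(X,Y):=\diam(X\cup Y)+\Lambda^{-\ell(X)}+\Lambda^{-\ell(Y)}\le C'\Lambda^{-(X,Y)}.\]
\end{lem}

\begin{proof}
Let $X=Z_0,\dots,Z_m=Y$ be a geodesic in $\G$, and put $i_0=\frac12[\ell(X)-\ell(Y)+m]$. Then
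\[\ell(Z_i)\ge\max\{\ell(X)-i,\ \ell(Y)-m+i\}=(X,Y)-1+|i-i_0|.\]
Since consecutive tiles meet, $\Delta(X,Y)\le(C+2)\sum_i\Lambda^{-\ell(Z_i)}$. Now sum two geometric series.
\end{proof}

\begin{de}\label{stretch}
We say that $f$ \emph{stretches at rate $\lambda$} if the following holds. Let $\eps>0$, and let $\Psi$ be a uniformly continuous map from a metric space to $\S^2$. Then there is $c>0$, depending only on $f$, $\lambda$, $\eps$ and a modulus of continuity of $\Psi$, such that
\[1+\length(\beta)\ge c\lambda^n\]
for all $n\ge0$ and all paths $\beta,\gamma$ with $\Psi\circ\beta=f^n\circ\gamma$ and $\diam\gamma\ge\eps$.
\end{de}

This property does not depend on the metric on $\S^2$, and it implies that $f^m$ stretches at rate $\lambda^m$.

\begin{pro}\label{ACstretch}
If $\lambda>1$ and $\G$ is an AC$_u(-\log^2\lambda)$-space, then $f$ stretches at rate $\lambda$.
\end{pro}

\begin{proof}
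Use the metric from (T2). After passing to subpaths, we may assume that the endpoints of $\gamma$ are at distance at least $\eps$. Choose $\tau\in(0,1]$ so that $\Psi$ maps sets of diameter at most $\tau$ to sets of diameter at most $\delta$. Cut $\beta$ into $N\le(1+\length(\beta))/\tau$ pieces of length at most $\tau$. Choose $n$-tiles $X_0,\dots,X_N$ containing the corresponding division points of $\gamma$.

By (T3), consecutive tiles meet, so $(X_{i-1},X_i)\ge n$. By Lemma~\ref{diam}, $(X_0,X_N)$ is bounded above in terms of $\eps$. Hence \eqref{ACm} bounds $N\lambda^{-n}$ from below.
\end{proof}

\begin{pro}\label{easy}
If $f$ is topologically conjugate to a Latt\`es map, then $\G$ is an AC$_u(-\log^2\lambda)$-space with $\lambda=\sqrt d$.
\end{pro}

\begin{proof}
A conjugacy carries tiles to tiles, so we may assume that $f\circ\Theta=\Theta\circ A$ as in (O3). Then $A$ multiplies distances by $\lambda$. Give the sphere the quotient metric $\varrho(x,y)=\dist(\Theta^{-1}(x),\Theta^{-1}(y))$.

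Take $\eps'$ from \eqref{light} for $\eps=1$. There is $N_0$ such that any two points of a $0$-tile are joined in that tile by a path made of $N_0$ pieces of diameter less than $\eps'$. By (T1), any two points of an $n$-tile $X$ are joined by a path whose image under $f^n$ is of this kind. If $\gamma$ is a lift of that path by $\Theta$, then $A^n\circ\gamma$ consists of $N_0$ pieces of diameter less than $1$. Thus $\diam X\le N_0\lambda^{-n}$, and Lemma~\ref{diam} applies with $\Lambda=\lambda$.

We claim that also $\lambda^{-(X,Y)}\le(\lambda/\delta)\Delta(X,Y)$. This is clear if $\Delta(X,Y)>\delta$. Otherwise let $n\ge0$ be maximal with $\Delta(X,Y)\le\delta\lambda^{-n}$. Then $n\le\ell(X)$ and $n\le\ell(Y)$. Points $x\in X$ and $y\in Y$ are joined by the projection of a segment of length at most $\delta\lambda^{-n}$, whose image under $f^n$ has diameter at most $\delta$. By (T3), $n$-tiles containing $x$ and $y$ meet. Therefore $\eta(X,Y)\le(\ell(X)-n)+1+(\ell(Y)-n)$, so $(X,Y)\ge n$, and the claim follows.

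Thus $\lambda^{-(X,Y)}$ is comparable to $\Delta(X,Y)$. Since $\Delta$ satisfies the triangle inequality, \eqref{ACm} holds.
\end{proof}

\section{Length and Area}\label{area}
\noindent
In this section we show that the rate of stretching is at most $\sqrt d$, and that equality forces the local degrees of $f$ to be those of an orbifold covering.

Identify $\S^2$ with $\widehat\C$, preserving orientation, so that $0,1,\infty\in P$, and use the spherical metric. A closed spherical disk of radius at most $\frac12$ has connected complement and contains at most one of $0,1,\infty$.

Pull back the complex structure by $f^n$ and uniformize. This gives homeomorphisms $\psi_n$ of $\widehat\C$ fixing $0,1,\infty$, with $\psi_0=\mathrm{id}$, such that $f^n\circ\psi_n$ is rational. For $0\le k\le n$ the map
\[R_{n,k}=\psi_k^{-1}\circ f^{n-k}\circ\psi_n\]
is rational of degree $d^{n-k}$, because its composition with the rational map $f^k\circ\psi_k$ is rational. Put $P_k=\psi_k^{-1}(P)$. This set contains $0,1,\infty$, the critical values of $R_{n,k}$, and $R_{n,k}(P_n)$.

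We view a conformal metric $u(z)|dz|$ of finite area as an element $u$ of the real Hilbert space $L^2(\C)$. For a nonconstant holomorphic map $R$ put $R^*u=|R'|\cdot(u\circ R)$. If $R$ is rational, a change of variables gives
\begin{equation}\label{iso}
\|R^*u\|^2=\deg(R)\,\|u\|^2.
\end{equation}
The spherical metric is $s(z)=2/(1+|z|^2)$, and $\|s\|^2=4\pi$.

\begin{lem}\label{lower}
Suppose that $f$ stretches at rate $\lambda$. Then
\[10\,\langle R_{n,k}^*s,s\rangle\ge c\lambda^{n-k}-1\qquad\text{for all } n\ge k,\]
where $c>0$ depends on $k$ only through a modulus of continuity of $\psi_k$. In particular, $\lambda\le\sqrt d$.
\end{lem}

\begin{proof}
For $\frac12<t<1$, let $\sigma_t$ be a closed path that runs once around each of the intersecting circles $|z|=t$ and $|z-1|=t$. It separates any two of $0,1,\infty$, and hence so does $\gamma=\psi_n\circ\sigma_t$. Thus $\diam\gamma\ge\frac12$. For $\beta_t=R_{n,k}\circ\sigma_t$ we have $\psi_k\circ\beta_t=f^{n-k}\circ\gamma$, so $\length(\beta_t)\ge c\lambda^{n-k}-1$. Integrating in polar coordinates, and using $s\ge\frac25$ for $|z|<2$, we get
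\[\tfrac12(c\lambda^{n-k}-1)\le\int_{1/2}^1\length(\beta_t)\,dt
\le2\int_{|z|<2}R_{n,k}^*s\le5\,\langle R_{n,k}^*s,s\rangle.\]
For $k=0$, \eqref{iso} and the Cauchy--Schwarz inequality now give $c\lambda^n-1\le40\pi d^{n/2}$ for all $n$. Hence $\lambda\le\sqrt d$.
\end{proof}

\begin{lem}\label{equi}
If $f$ stretches at rate $\sqrt d$, then the maps $\psi_n$ have a common modulus of continuity.
\end{lem}

\begin{proof}
Let $0<\eps<\frac12$, and take $c$ from Definition~\ref{stretch} for $\Psi=\mathrm{id}$. Since each $\psi_n$ is uniformly continuous, it suffices to consider those $n$ with $cd^{n/2}\ge2$. Let $B_t$ be the closed spherical disk of radius $t$ about a given point, and let $l(t)$ be the spherical length of the image of the path $\partial B_t$ under $R_{n,0}$. By the Cauchy--Schwarz inequality on each circle and \eqref{iso},
\[\int_r^{1/2}\frac{l(t)^2}{t}\,dt\le2\pi\|R_{n,0}^*s\|^2=8\pi^2d^n.\]
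So there is $r\in(0,\frac12)$, depending only on $c$, such that $l(t)<\frac12cd^{n/2}$ for some $t\in(r,\frac12)$. Then $1+l(t)<cd^{n/2}$, and therefore $\psi_n(\partial B_t)$ lies in a closed disk $B$ of radius $\eps$.

The complement of $B$ is connected and misses $\psi_n(\partial B_t)$. It contains two of the points $0,1,\infty$, while $\psi_n(B_t)$ contains at most one. Hence it misses $\psi_n(B_t)$, and $\psi_n(B_r)\subset B$.
\end{proof}

The next proposition is the main step.

\begin{pro}\label{degrees}
Suppose that $f$ stretches at rate $\sqrt d$. If $x,y\notin P$ and $f^m(x)=f^m(y)$, then $\deg(f^m,x)=\deg(f^m,y)$.
\end{pro}

\begin{proof}
If $f^m(x)\notin P$, then both degrees are $1$. Otherwise we may replace $f$ by $f^m$ and choose the identification with $\widehat\C$ so that $f(x)=f(y)=0$.

\smallskip
\emph{Step 1: pushing forward.} By \eqref{iso}, the operators $T_k=d^{-1/2}R_{k+1,k}^*$ are isometries of $L^2(\C)$ into itself. Let $T_k^\dagger$ be their adjoints. Fix a large even number $n$, put $w_n=s$, and define $w_k=T_k^\dagger w_{k+1}$ for $0\le k<n$. Expanding the square gives
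\begin{equation}\label{pyth}
\|w_{k+1}-T_kw_k\|^2=\|w_{k+1}\|^2-\|w_k\|^2.
\end{equation}
Also $\langle w_k,u\rangle=d^{-(n-k)/2}\langle s,R_{n,k}^*u\rangle$ for all $u$. By \eqref{pyth} and Lemmas~\ref{lower} and~\ref{equi}, there is $c_0>0$ independent of $n$ such that
\begin{equation}\label{bounds}
\|w_k\|\le\|s\|\quad\text{and}\quad\langle w_k,s\rangle\ge c_0\qquad\text{for } k\le n/2.
\end{equation}

A change of variables shows that on $\C\setminus P_k$ we have
\[w_k=d^{-(n-k)/2}\sum_g g^*s,\]
where $g$ runs over the local inverse branches of $R_{n,k}$. We claim that
\begin{equation}\label{koebe}
|\nabla\log w_k(z)|\le4/\rho,\quad\text{where }\rho=\min\{|z-p|:p\in P_k\setminus\{\infty\}\}.
\end{equation}
Indeed, on the Euclidean disk of radius $\rho$ about $z$, each branch $g$ is univalent and omits $0$ and $\infty$. Bieberbach's inequality $|a_2|\le2$ says that $|\varphi''(z)/\varphi'(z)|\le4/\rho$ for every univalent holomorphic function $\varphi$ on this disk. So \eqref{koebe} holds with $|g'|$ or $|(1/g)'|$ in place of $w_k$. Such a bound is preserved by sums, reciprocals and positive multiples of positive functions, and
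\[\frac2{g^*s}=\frac1{|g'|}+\frac1{|(1/g)'|}.\]
This proves \eqref{koebe}.

\smallskip
\emph{Step 2: a limit without loss.} The sum of \eqref{pyth} over $k$ is at most $4\pi$. So we can choose $k=k(n)<n/2$ with
\begin{equation}\label{small}
\|w_{k+1}-T_kw_k\|^2\le8\pi/n.
\end{equation}
Let $n\to\infty$, passing to subsequences as needed. We may assume that $\psi_k^{-1}(q)$ and $\psi_{k+1}^{-1}(q)$ converge for each $q$ in the finite set $f^{-1}(P)\supset P$. Write $q'=\lim\psi_{k+1}^{-1}(q)$ and $P'=\{p':p\in P\}$. By Lemma~\ref{equi}, distinct points $q$ have distinct limits $q'$. In particular, $x',y'\in\C\setminus P'$.

The map $R_{k+1,k}$ is determined by its zeros, its poles, their orders, and one point where it takes the value $1$. All these points are of the form $\psi_{k+1}^{-1}(q)$ with $q\in f^{-1}(P)$, and the order at such a point is $\deg(f,q)$. Since their limits are distinct, $R_{k+1,k}$ converges to a rational map $R$ of degree $d$, with zeros of order $\deg(f,x)$ at $x'$ and $\deg(f,y)$ at $y'$.

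By \eqref{koebe} and the Arzel\`a--Ascoli theorem, we may assume that $w_{k+1}$ converges locally uniformly on the connected set $\C\setminus P'$ to $0$, to $\infty$, or to a positive continuous function $u$. The first bound in \eqref{bounds} excludes $\infty$. The two bounds together exclude $0$, since a bounded sequence in $L^2$ that tends to $0$ locally uniformly off a finite set tends to $0$ weakly. In the same way, $w_k$ converges locally uniformly off a finite set to a positive continuous function $v$. By \eqref{small}, Fatou's lemma and continuity,
\begin{equation}\label{limit}
u(z)=d^{-1/2}\,|R'(z)|\,v(R(z))\qquad\text{off a finite set.}
\end{equation}

\smallskip
\emph{Step 3: cone angles.} Let $a=\deg(f,x)$. Near $x'$, the function $u$ is comparable to $1$, $|R(z)|$ is comparable to $|z-x'|^a$, and $|R'(z)|$ is comparable to $|z-x'|^{a-1}$. By \eqref{limit}, $v(\zeta)$ is comparable to $|\zeta|^{1/a-1}$ in a punctured neighborhood of $0$. The same reasoning applies to $y$, so $\deg(f,y)=a$.
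\end{proof}

\begin{cor}\label{orbifold}
If $f$ stretches at rate $\sqrt d$, then there is a function $\alpha\colon\S^2\to\N$, equal to $1$ off $P$, such that
\[\alpha(f(q))=\deg(f,q)\,\alpha(q)\ \text{ for all }q\in\S^2,
\quad\text{and}\quad\sum_{p\in P}\Big(1-\frac1{\alpha(p)}\Big)=2.\]
\end{cor}

\begin{proof}
Every point $p$ has an iterated preimage outside $P$. This is clear if $p\notin P$. If $p\in P$, then each $m$-tile meets $f^{-m}(p)$, and for large $m$ some $m$-tile misses $P$. Put $\alpha(p)=\deg(f^m,x)$ for any $m\ge0$ and $x\in f^{-m}(p)\setminus P$. Replacing $x$ by a point of $f^{-1}(x)$, and $m$ by $m+1$, does not change this number. So $\alpha$ is well defined by Proposition~\ref{degrees}. The first identity holds because local degrees multiply.

Let $Q=f^{-1}(P)\supset P$. We have $2-\#Q=d(2-\#P)$ by the Riemann--Hurwitz formula, and $\sum_Q1/\alpha=d\sum_P1/\alpha$ by the first identity. Hence
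\[\chi:=2-\#P+\sum_P\frac1\alpha=2-\#Q+\sum_Q\frac1\alpha=d\chi,\]
and $\chi=0$.
\end{proof}

\section{Asymptotic Upper Curvature}
\noindent
In this section we construct the conjugacy and complete the proof of Theorem~\ref{main}.

\begin{pro}\label{rigid}
If $f$ stretches at rate $\lambda=\sqrt d$, then $f$ is topologically conjugate to a Latt\`es map.
\end{pro}

\begin{proof}
Apply (O1) to the function $\alpha$ of Corollary~\ref{orbifold}, obtaining a group $G$ and a quotient map $\Theta$. The local degree of $f\circ\Theta$ at $z$ is $\alpha(f(\Theta(z)))$. So $f\circ\Theta=\Theta\circ F$ for an orientation-preserving homeomorphism $F$ of $\C$. The group $FGF^{-1}$ is cocompact and consists of deck transformations, so it is a crystallographic subgroup of $G$. By (O2) there is a real affine map $A$ with $AgA^{-1}=FgF^{-1}$ for all $g\in G$. Let $L$ be its linear part. The homeomorphisms $h_n=A^{-n}\circ F^n$ commute with $G$, so each is at bounded distance from the identity.

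Let $\beta$ be the segment from $z$ to $w$, and apply Definition~\ref{stretch} with $\Psi=\Theta$ and $\gamma=\Theta\circ F^{-n}\circ\beta$. In view of \eqref{light}, for each $\eps>0$ there is $c(\eps)>0$ such that
\begin{equation}\label{plane}
|F^{-n}(z)-F^{-n}(w)|\ge\eps\quad\Longrightarrow\quad1+|z-w|\ge c(\eps)\lambda^n.
\end{equation}
Put $C=2/c(1)$, and cut the segment into pieces of length at most $\lambda^n/C$. For all large $n$, \eqref{plane} gives
\[|F^{-n}(z)-F^{-n}(w)|\le1+C\lambda^{-n}|z-w|\qquad\text{for all }z,w\in\C.\]
For fixed $n$, the map $F^{-n}=h_n^{-1}\circ A^{-n}$ is at bounded distance from $A^{-n}$. Letting $z-w$ tend to infinity along any ray, we obtain
\begin{equation}\label{norm}
\|L^{-n}\|\le C\lambda^{-n}\qquad\text{for all large }n.
\end{equation}

Since $h_{n+1}=A^{-n}\circ h_1\circ F^n$, we have $|h_{n+1}-h_n|\le\|L^{-n}\|\sup|h_1-\mathrm{id}|$. By \eqref{norm}, the maps $h_n$ converge uniformly to a continuous map $h$. This map commutes with $G$, is at bounded distance from the identity, and satisfies $h\circ F=A\circ h$. If $h(z)=h(w)$, then $h(F^n(z))=h(F^n(w))$ for all $n$. So $|F^n(z)-F^n(w)|$ is bounded, and \eqref{plane} forces $z=w$. Being injective and proper, $h$ is a homeomorphism of $\C$. It descends to a conjugacy between $f$ and the map $\bar A$ that $A$ induces on $\C/G$.

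The map $\bar A$ preserves orientation, has degree $d$, and locally multiplies area by $\det L$. Hence $\det L=d$, and $M=L/\lambda$ lies in $\mathrm{SL}_2(\R)$. Thus $\|M^n\|=\|M^{-n}\|$, and by \eqref{norm} the powers $M^n$, $n\in\Z$, are bounded. Moreover, $M$ normalizes the finite group of linear parts of $G$. Together they generate a bounded subgroup of $\mathrm{SL}_2(\R)$, which preserves some inner product. In orthonormal coordinates for this inner product, $G$ is still crystallographic and $A(z)=az+b$ with $|a|=\lambda$. The Riemann surface $\C/G$ is a sphere, and $\bar A$ is a Latt\`es map by (O3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\G$ is an AC$_u(\kappa)$-space with $\kappa$ finite, and write $\kappa=-\log^2\lambda$ with $\lambda>1$. By Proposition~\ref{ACstretch}, $f$ stretches at rate $\lambda$. Lemma~\ref{lower} gives $\lambda\le\sqrt d$, that is, $\kappa\ge-\frac14\log^2d$. This also excludes $\kappa=-\infty$, for then $\G$ would be an AC$_u(\kappa')$-space for every $\kappa'<0$. The inequality follows.

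If $\kappa=-\frac14\log^2d$, then $\lambda=\sqrt d$, and $f$ is topologically conjugate to a Latt\`es map by Proposition~\ref{rigid}. The converse is Proposition~\ref{easy}.
\end{proof}

\end{document}
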